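# Evolutionary Games in Discrete and Continuous Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattice versions of the prisoner's dilemma are a standard model of cooperation among selfish neighbours. Huberman and Glance reported from simulations that in one such game a single defector always destroys cooperation if the players update one at a time. Later simulations suggested that the effect is confined to a narrow range of payoffs. We prove that with wide neighbourhoods it is general. For every prisoner's dilemma, asynchronous imitation of the best neighbour leads from one defector to total defection with high probability, even on lattices exponentially large in the size of a neighbourhood, and we find the order of the time this takes. Under synchronous updating, a line of defectors stays confined forever whenever $T+P\le 2R$, and for an open set of payoffs a single defector disappears in three generations. We also disprove the original claim in its own setting. With eight neighbours, a single defector leads with positive probability to permanent coexistence, at essentially any prescribed level of cooperation.

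Much of what is known about spatially extended populations comes from computer experiments. A simulation, however, follows a few histories for a finite time and for particular parameters. It cannot show that an outcome always occurs, and it may not reveal whether an effect is general or peculiar to one lattice. Both questions arise in the debate over how the timing of decisions affects cooperation.

Nowak and May (1) placed cooperators and defectors on a square lattice and let all of them simultaneously copy their most successful neighbour. For a temptation $b$ between 1.8 and 2, the two strategies coexist in changing patterns. Huberman and Glance (2) repeated the experiment with asynchronous updates. They concluded that any initial state containing a defector evolves rapidly to total defection. Nowak, Bonhoeffer and May (3) replied that coexistence survives in continuous time for many other values of $b$, and later numerical work found the influence of timing to be limited (4). Simulations of a related game also show that cooperation is lost when neighbourhoods are enlarged (5).

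The rigorous results address other questions. Brewster and Nowak (6) determined the expanding front of the synchronous game. Duffy and Janssen (7) proved that cooperators persist in an asynchronous game with four neighbours and small temptation. Coexistence equilibria on graphs are studied in Ref. 8, and deterministic limits of long-range stochastic games in Ref. 9. To our knowledge, the contrast reported in Ref. 2 has not been proved for these lattice games, and its universal claim has been neither proved nor refuted.

We first define the two dynamics and analyze each for wide neighbourhoods, where they give opposite outcomes over a large region of payoffs. We then return to the exact scenario of Ref. 2 and show that total defection is not inevitable there. Finally, we consider delayed information.

Players occupy an $n\times n$ lattice. The neighbourhood $U(x)$ is the square of side $2r+1$ centred at $x$, and we say that $x$ *sees* its $N=(2r+1)^2$ sites. Each player meets everyone it sees, including itself. The payoffs $T>R>P>S$ of a prisoner's dilemma can be normalized to $R=1$, $S=0$, $T=b>1$ and $P=\varepsilon\in(0,1)$. We also allow $\varepsilon=0$. If $s(x)$ is the number of cooperators in $U(x)$, the score at $x$ is

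$$s(x)\quad\text{for a cooperator},\qquad b\,s(x)+\varepsilon\,(N-s(x))\quad\text{for a defector}.$$

A player that updates adopts the strategy of the highest scorer it sees, and keeps its own if the two strategies tie. In the *synchronous* game everyone updates at each integer time. In the *asynchronous* game each player updates at the rings of its own independent Poisson clock of rate one. Refs. 1 and 2 have $r=1$ and $\varepsilon=0$. In Theorems 1 and 2 the boundary is periodic and $n\ge 8r$.

We begin with the synchronous game. The condition $b+\varepsilon\le2$ below is the normalized form of $T+P\le 2R$.

**Theorem 1.** *(a) Start from one row of defectors among cooperators. If $b+\varepsilon\le2$, the defectors never occupy more than $3r$ rows. If $b+\varepsilon>2$ and $r$ is large, they take over.*

*(b) For all $(b,\varepsilon)$ sufficiently close to $(11/9,0)$ and all large $r$, a single defector among cooperators leads to total cooperation at generation 3.*

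*Proof.* (a) Put $w=2r+1$ and measure scores in units of $w$. Let $b+\varepsilon\le2$, and suppose that the defectors form a band of $\ell\le3r$ rows. An edge row of the band sees $\max(r,w-\ell)$ cooperating rows, and no row of the band sees more. The edge rows therefore have the highest defector score, say $g$. Every row that sees both strategies sees an edge row.

A cooperating row always sees a cooperator of score $w$. For a defecting row at distance $j\le r$ from the nearest cooperating row, the best cooperator in sight scores $w-j$. Deeper rows see no cooperator.

If $g>w$, the band widens by $r$ rows on each side. This requires $\ell\le r$, since otherwise $g=br+\varepsilon(r+1)<w$. If $g\le w$, only the defecting rows with $j\le r$ and $w-j>g$ change, and these are the outermost ones. In both cases the result is a band of at most $3r$ rows, possibly empty.

If $b+\varepsilon>2$ and $r$ is large, then $br+\varepsilon(r+1)>w$. The band then widens until fewer than $r$ cooperating rows remain. An edge row sees all of those and outscores them, so they vanish at the next step.

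(b) Put $\gamma=4-3b-\varepsilon$, which is close to $1/3$. The initial defector scores more than $N$, so at generation 1 the defectors fill $Q=[-r,r]^2$. Their highest score is attained at the corners of $Q$ and equals $(4-\gamma+o(1))r^2<N$. Every site outside $Q$ sees a cooperator of score $N$ and does not change.

A site $(i,j)\ne(0,0)$ of $Q$ sees a corner of $Q$. Its best cooperator lies at displacement $(\pm r,\pm r)$, directed away from the origin, and scores $N-(r+1-|i|)(r+1-|j|)$. After scaling by $1/r$, the defectors of generation 2 therefore fill, up to a vanishing error, the region

$$\Sigma=\{(u,v)\in[-1,1]^2:\ (1-|u|)(1-|v|)\ge\gamma\}.$$

Each quadrant of $\Sigma$ has area $q=1-\gamma+\gamma\ln\gamma$. Any site that now sees a defector also sees the cooperator at outward displacement $(\pm r,\pm r)$. The neighbourhood of that cooperator meets only one closed quadrant of $\Sigma$, so it scores at least $(4-q-o(1))r^2$.

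To bound the defectors' scores, take $b=11/9$ and $\varepsilon=0$, so that $\gamma=1/3$. Consider $(u,v)\in\Sigma$ with $u,v\ge0$, and put $\alpha=1-u$ and $\beta=1-v$. The part of $\Sigma$ hidden from this point has area at most $2H(\alpha)+2H(\beta)$, where

$$H(\alpha)=\int_\alpha^{2/3}\Big(1-\frac{1}{3(1-z)}\Big)dz\quad(\alpha\le 2/3),\qquad H(\alpha)=0\quad(\alpha>2/3).$$

We have $\alpha\beta\ge1/3$ and $\alpha,\beta\ge1/3$. If either is at least $2/3$, the hidden area is at most $2H(1/3)=\frac23(1-\ln2)<0.2046$. Otherwise both exceed $1/2$, and it is at most $4H(1/2)=\frac23-\frac43\ln\frac32<0.127$.

Since $q=(2-\ln3)/3=0.30046\ldots$, every defector sees a defecting area greater than $0.997$. For large $r$ its score is below $3.671\,r^2$, whereas the cooperators found above score more than $3.699\,r^2$. Thus everyone cooperates at generation 3. The inequality is strict and the limiting scores vary continuously with $(b,\varepsilon)$, so it persists nearby. ∎

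Removing the global clock changes these outcomes completely. Defectors then spread far ahead of any appreciable fall in the density of cooperators. Neighbours always have nearly the same surroundings, and the advantage of clustering is lost.

**Theorem 2.** *Fix $b>1$, $0\le\varepsilon<1$ and $0<\theta\le1$. There are positive constants $\delta,c,K$ with the following property. Let the initial state contain a defector and satisfy $|s(x)-\theta N|\le\delta N$ for all $x$. Suppose that*

$$n\le e^{cN}\quad\text{if }\varepsilon>0,\qquad n\le r^2/(\ln r)^2\quad\text{if }\varepsilon=0.$$

*Then, with probability tending to one as $r\to\infty$, no defector in the asynchronous game ever becomes a cooperator, and all players defect by time $K(n/r^3+\ln n)$. From a single defector, the time required is also at least $K^{-1}(n/r^3+\ln n)$ with probability tending to one.*

The hypothesis covers both initial states of Theorem 1, with $\theta=1$. By Hoeffding's inequality it also covers, with high probability, independent random initial states of any cooperator density $\theta\in(0,1)$.

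*Proof.* We use the same clocks to run a growth process of Richardson's type (10). In this process defectors never change, and a cooperator defects at any ring at which it sees a defector. We shall show that, with high probability, the growth process has the following property at all times:

(∗) *Every site that sees a defector sees one who outscores all the cooperators it sees.*

Induction over the rings then shows that the game and the growth process coincide. The rest of the proof concerns the growth process.

First we estimate its speed. Divide the lattice into a grid of rectangular cells with sides between $r/4$ and $r/2$. Each cell has at least $N/100$ sites, and sites in the same or touching cells see one another. Once a cell contains a defector, any touching cell contains one after its next ring. The time for defection to travel along a chain of $k$ cells is thus dominated by a sum of $k$ independent exponential variables of rate $N/100$. By the exponential Markov inequality, it exceeds $t$ with probability at most

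$$2^k e^{-Nt/200}.\tag{1}$$

Any two cells are joined by a chain of at most $2n/r$ steps. Hence, with probability at least $1-1/n$, every cell contains a defector by the time

$$\tau=\frac{200}{N}\Big(\frac{2n}{r}+3\ln n\Big).$$

With probability at least $1-1/n$, every site rings within a further time $3\ln n$. This gives the upper bound on the time.

For the lower bound, reaching the site farthest from a single defector requires a chain of $k=\lfloor n/2r\rfloor$ distinct sites, each seeing the preceding one, that ring in order. The expected number of such chains completed by time $t$ is at most $(Nt)^k/k!$. This is at most $2^{-k}$ for $t\le k/(2eN)$, which suffices when $n/r^3\ge\ln n$. In the remaining case, note that with probability tending to one some cooperator has not rung by time $\ln n$.

Next we prove (∗) for $\varepsilon>0$. Put $\kappa=\min(b-1,\varepsilon)$ and $\delta=\kappa/7$. Fix $x$, let $B_j$ be the square of radius $jr$ about $x$, and let $\sigma$ be the first time at which $B_3$ contains a defector. Before $\sigma$, the site $x$ sees no defector. Up to and including $\sigma$, no site of $B_2$ changes.

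A bounded number of cells meet $B_2$, and each is within 22 steps of a cell that contains a defector at time $\sigma$. By Eq. 1 and the strong Markov property, except with probability $O(e^{-\delta N/200})$, every site of $B_2$ sees a defector from time $\sigma+\delta$ onward.

On this event, for $y\in U(x)$ and $u\ge0$, the value $s_{\sigma+u}(y)$ of $s(y)$ at time $\sigma+u$ lies between two counts. The lower is the number of initial cooperators in $U(y)$ with no ring in $(\sigma,\sigma+u]$. The upper is the number with no ring in $(\sigma+\delta,\sigma+u]$.

We apply the Dvoretzky–Kiefer–Wolfowitz inequality (11). It states that the empirical distribution function of $m$ independent identically distributed variables deviates somewhere from the true one by more than $\lambda$ with probability at most $2e^{-2m\lambda^2}$. So, except with probability $4e^{-2\delta^2N}$, the two counts are for all $u$ within $\delta N$ of $s_0(y)e^{-u}$ and $s_0(y)e^{-\max(u-\delta,0)}$, respectively. Consequently

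$$\big|s_{\sigma+u}(y)-\theta Ne^{-u}\big|\le3\delta N\qquad\text{for all }u\ge0.\tag{2}$$

The values of $s$ within $U(x)$ thus differ by at most $6\delta N$. A defector at $z$ scores

$$s(z)+(b-1)s(z)+\varepsilon(N-s(z))\ \ge\ s(z)+7\delta N,$$

so it beats every cooperator in $U(x)$. Summing over $x$ and $y$, the probability of failure is $O\big(n^2e^{-\delta N/200}+n^2Ne^{-2\delta^2N}\big)$. This tends to zero when $c$ is small.

It remains to prove (∗) for $\varepsilon=0$, where the advantage of defection shrinks as cooperators become rare. Here $\tau\to0$, so we may assume that every site sees a defector from time $\delta$ onward. Put $p=(L\ln r)/N$, with $L$ a large constant, and define $t_1$ by $e^{-(t_1-\delta)}=p$.

The number $s_t(y)$ lies between the same two counts as before, now with $\sigma=0$. At the times $t=j\delta\le t_1+\delta$, these counts are binomial with means at least a constant times $L\ln r$. For large $L$, Chernoff's bound puts each within a factor $1\pm\delta$ of its mean, except with probability $r^{-5}$. A union bound over sites and these $O(\ln r)$ times, together with monotonicity between them, gives with high probability

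$$(1-\delta)(\theta-\delta)e^{-\delta}\ \le\ \frac{s_t(y)}{Ne^{-t}}\ \le\ (1+\delta)(\theta+\delta)e^{2\delta}$$

for all $y$ and all $t\le t_1$. Choose $\delta$ so small that the ratio of the two bounds is less than $b$. Then every defector beats every cooperator until time $t_1$.

After $t_1$, all cooperators lie in the set $V$ of sites with no ring in $(\delta,t_1]$. Sites belong to $V$ independently with probability $p$. Call $y\in V$ *bad* if $V$ contains one of the following:

- one of the eight sites adjacent to $y$;
- a corner of $U(y)$;
- two distinct sites, one on a vertical edge and one on a horizontal edge of $U(y)$.

The expected number of bad sites is at most

$$n^2\big(12p^2+(4r+2)^2p^3\big)=O(1/\ln r),$$

so we may assume that there are none. Let $y$ be any cooperator seen by $x$. Then $V$ misses both vertical edges of $U(y)$ or both horizontal edges, say the vertical ones. Both sites $z=y\pm(1,0)$ are defectors with $s(z)\ge s(y)\ge1$, and at least one lies in $U(x)$. Its score $b\,s(z)$ exceeds $s(y)$, which proves (∗). ∎

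The two theorems establish the effect of timing for every prisoner's dilemma with $T+P\le2R$. From the same line of defectors, at least a fraction $1-3r/n$ of the players cooperate forever in discrete time, while none survive in continuous time. Near $(b,\varepsilon)=(11/9,0)$, a single defector leads to total cooperation in one game and to total defection in the other.

We now turn to the scenario of Ref. 2, with $r=1$, $\varepsilon=0$ and fixed boundaries, so that players along the walls have fewer neighbours. Its conclusion fails there, even for the initial state used in that paper.

**Theorem 3.** *Let $9/5<b<9/4$, let $n\ge19$ with $n\equiv3\pmod4$, and let $m$ be odd with $5\le m\le n-12$. Start the asynchronous game from a single defector at the centre. With positive probability it reaches a state after which, whatever the order of later updates, both strategies persist forever and the number of cooperators stays between $a$ and $a+6n$, where*

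$$a=(n-6)(n-6-m)+6m+36.$$

Since $a/n^2=1-m/n+O(1/n)$, every level of cooperation is a possible permanent outcome, to within $O(1/n)$. On the $99\times99$ lattice, the choice $m=5$ leaves at least 8250 of the 9801 players cooperating forever.

*Proof.* We first construct sets of states that the game cannot leave, and then show how to reach one.

Cut the rows, and likewise the columns, into at least two intervals of length at least 3, the first and last having length exactly 3. Label the resulting blocks C and D alternately, as on a chessboard, and let $A$ be the union of the C blocks. A *side* of a D block is a line of its sites bordering a C block. A *corner* is a site where two sides meet. A side that ends at a wall has three sites, one of which is a corner.

Call a cooperator outside $A$ a *bump*. Call a state *braced* if all of $A$ cooperates and:

- every bump lies on a side, neither at a corner nor next to one;
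- any two bumps on the same side are at least three sites apart.

We claim that updating one player keeps a braced state braced. A corner sees four sites of $A$ and no bump. Any other site on a side sees three sites of $A$ (two at a wall) and at most one bump. The remaining sites of a D block see no site of $A$ and at most one bump from each side. Every defector therefore scores at most $4b<9$. Each site of $A$ sees a cooperator of score 9, so it does not change. This kind of protection is also used in Refs. 1 and 7. The loss of a bump plainly leaves the state braced.

It remains to consider a defector that becomes a cooperator. Any cooperator it sees scores at most 7. Indeed, a bump scores at most 4, and a site of $A$ bordering a D block sees at most six sites of $A$ and one bump. Since $4b>7$, a defector cannot change if it sees a defector with $s=4$.

Corners have $s=4$. So does each *flank*, meaning a site next to a bump along its side, because a flank is neither a corner nor a wall site. This rules out a new bump at or next to a corner, or within two sites of an old bump on the same side. A site that lies on no side and sees a bump also sees a flank, while one that sees no bump sees no cooperator. The claim follows.

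Now take row intervals of lengths $3,\,n-6,\,3$ and column intervals of lengths $3,k,m,k,3$, where $k=(n-6-m)/2$. Label the four corner blocks of the lattice C, as in Fig. 1. There is one central D block, and there are six D blocks along the walls. We have $|A|=a$, and the sides contain at most $6n$ sites.

```
# # # . . . . # # # # # . . . . # # #
# # # o o o o # # # # # o o o o # # #
# # # o . . o # # # # # o . . o # # #
. o o # # # # o o o o o # # # # o o .
. o . # # # # o . . . o # # # # . o .
. o . # # # # o o o o o # # # # . o .
. o . # # # # o . . . o # # # # . o .
. o . # # # # o o o o o # # # # . o .
. o . # # # # o . . . o # # # # . o .
. o . # # # # o o X o o # # # # . o .
. o . # # # # o . . . o # # # # . o .
. o . # # # # o o o o o # # # # . o .
. o . # # # # o . . . o # # # # . o .
. o . # # # # o o o o o # # # # . o .
. o . # # # # o . . . o # # # # . o .
. o o # # # # o o o o o # # # # o o .
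# # # o . . o # # # # # o . . o # # #
# # # o o o o # # # # # o o o o # # #
# # # . . . . # # # # # . . . . # # #
```

**Fig. 1.** *Permanent coexistence* under asynchronous updating, for $n=19$ and $m=5$. The sites marked # form $A$ and cooperate forever. The initial defector X first converts the sites marked o, which together with X form the set $W$. The dotted sites are converted afterwards.

We exhibit an order of updates that converts exactly the complement of $A$. The main tool is that a defector with five or more cooperating neighbours scores at least $5b>9$, so any neighbour that updates will defect.

Let $W$ consist of the following sites. In the central block, take the two vertical sides and every second row, beginning with the top row. In each wall block, take the two corners and the middle line parallel to the wall. The set $W$ is connected through horizontal, vertical and diagonal steps, and it contains the centre because $n\equiv3\pmod4$. Each site of $W$ has eight neighbours, at most four of them in $W$.

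Until all of $W$ is converted, some defector in $W$ is adjacent to a cooperator in $W$. That defector has at most three defecting neighbours, hence at least five cooperating ones, so the cooperator can be converted. In this way we convert exactly $W$.

Next give a wall block coordinates $(i,j)$, with $0\le i\le h-1$ and $0\le j\le2$, where $j=0$ is along the wall. Proceed as follows.

1. Convert $(i,2)$ for $i=1,\dots,h-3$ in turn. Each sees the defector $(i+1,1)$, whose cooperating neighbours include $(i,2)$, $(i+1,2)$ and three wall sites.
2. Convert $(h-2,2)$. The corner $(h-1,2)$ sees this site and four sites of $A$.
3. Convert $(0,0)$. The defector $(0,1)$ sees three sites of $A$ and two cooperating wall sites of the block. Convert $(h-1,0)$ in the same way.

Outside $A$ there now remain only straight segments of cooperators, along the walls and in the central block. No other cooperator touches them, so their members score at most 3. While a segment has two or more sites, an end site sees a defector scoring at least $2b>3$. A last site scores 1 and sees a defector scoring at least $b$. Each segment can thus be converted from one end.

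The resulting state is braced. It was reached in fewer than $n^2$ prescribed updates, so it occurs with probability at least $n^{-2n^2}$. ∎

One may also ask, as Huberman and Glance did, what happens when players act on old information. For $\varepsilon>0$, a small fixed delay does not rescue cooperation in the setting of Theorem 2. Suppose that each update uses the state a time $\Delta\le\delta/50$ earlier, with the initial state standing in for negative times. Give the growth process the same delay.

The chains of 22 steps in the proof, and the perception of their last step, then need an extra time of at most $23\Delta<\delta/2$. Applying Eq. 1 with $t=\delta/2$ gives Eq. 2 and (∗) as before, with a smaller $c$. The two processes again coincide, since a player that has once seen a defector in its delayed view continues to see one. Total defection therefore still follows with probability tending to one.

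These results separate what is typical from what is certain. With wide neighbourhoods, the collapse of cooperation in continuous time holds with high probability for every prisoner's dilemma, and for $T+P\le2R$ a global clock can prevent it. With eight neighbours, the collapse is not certain, and the payoffs and initial state do not determine the final level of cooperation. The probability guaranteed by Theorem 3 is extremely small, so there is no conflict with the runs reported in Ref. 2. We have not proved that rapid extinction is typical for $r=1$, nor that Theorem 2 extends to the infinite lattice at fixed $r$. Both questions remain open.

**References**

1. M. A. Nowak and R. M. May, *Nature* **359**, 826 (1992).
2. B. A. Huberman and N. S. Glance, *Proc. Natl. Acad. Sci. USA* **90**, 7716 (1993).
3. M. A. Nowak, S. Bonhoeffer and R. M. May, *Proc. Natl. Acad. Sci. USA* **91**, 4877 (1994).
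4. C. P. Roca, J. A. Cuesta and A. Sánchez, *Phys. Life Rev.* **6**, 208 (2009).
5. M. Ifti, T. Killingback and M. Doebeli, *J. Theor. Biol.* **231**, 97 (2004).
6. D. A. Brewster and M. A. Nowak, Fractals and mirrors in evolutionary kaleidoscopes, arXiv:2612.33813 (2026).
7. C. Duffy and J. Janssen, The spread of cooperative strategies on grids with random asynchronous updating, arXiv:1610.06237 (2016).
8. J. Epperlein, S. Siegmund and P. Stehlík, Evolutionary games on graphs and discrete dynamical systems, arXiv:1411.4145 (2014).
9. S.-H. Hwang, M. Katsoulakis and L. Rey-Bellet, *Theor. Econ.* **8**, 829 (2013).
10. D. Richardson, *Proc. Cambridge Philos. Soc.* **74**, 515 (1973).
11. P. Massart, *Ann. Probab.* **18**, 1269 (1990).
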